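\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sharp endpoint estimates for kinetic transport]{Sharp endpoint Strichartz estimates and rearrangement for the kinetic transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lorentz space versions of the endpoint Strichartz estimate for the kinetic transport equation. The proof rests on a rearrangement inequality: for $d \geq 2$, symmetrisation in space increases the distribution function of the space-time X-ray transform, up to a constant. We also find the sharp substitute for this inequality when $d=1$.
\end{abstract}

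\maketitle \thispagestyle{empty}

\section{Introduction}

Let $f(t,x,v) = f^0(x-tv,v)$, so that $f$ solves the kinetic transport equation
\begin{equation*}
\partial_t f + v \cdot \nabla_x f = 0, \qquad f(0,\cdot,\cdot) = f^0
\end{equation*}
on $\R \times \R^d \times \R^d$. By work of Castella and Perthame \cite{CP} and Keel and Tao \cite{KT}, one has the Strichartz estimate\footnote{Constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $d$ and the exponents. All functions are Borel. We use the Lorentz quasi-norms $\|h\|_{L^{p,\beta}}^\beta = \int_0^\infty \lambda^{\beta-1} |\{|h|>\lambda\}|^{\beta/p} \dd\lambda$, with the usual change if $\beta = \infty$.} $\|f\|_{L^q_tL^p_xL^r_v} \lesssim \|f^0\|_{L^a_{x,v}}$ whenever
\begin{equation*}
\frac{2}{q} = d\bigg(\frac{1}{r} - \frac{1}{p}\bigg), \qquad \frac{2}{a} = \frac{1}{r} + \frac{1}{p}, \qquad q > a, \qquad p \geq a.
\end{equation*}
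On taking powers of $f$, the excluded endpoint $q=a$ becomes
\begin{equation} \label{e:endpoint}
\|f\|_{L^2_tL^p_xL^r_v} \lesssim \|f^0\|_{L^2_{x,v}}, \qquad p = \frac{2d}{d-1}, \quad r = \frac{2d}{d+1},
\end{equation}
and $p$ and $r$ have these values from now on. Estimate \eqref{e:endpoint} was disproved for $d=1$ in \cite{GP} and \cite{Ov}, and for every $d$ by Bennett, Bez, Guti\'errez and Lee \cite{BBGL}. Our first result says exactly which endpoint estimates fail and which hold.

\begin{theorem} \label{t:lorentz}
Let $d \geq 2$ and $\alpha,\beta,\gamma,\delta \in (0,\infty]$. The estimate
\begin{equation} \label{e:lorentz}
\|f\|_{L^{2,\alpha}_tL^{p,\beta}_xL^{r,\gamma}_v} \lesssim \|f^0\|_{L^{2,\delta}_{x,v}}
\end{equation}
holds if and only if $\alpha \geq 2$, $\beta \geq 2$ and $\delta \leq \min\{2,\gamma\}$. In particular,
\begin{equation*}
\|f\|_{L^2_tL^{\frac{2d}{d-1},2}_xL^{\frac{2d}{d+1},2}_v} \lesssim \|f^0\|_{L^2_{x,v}}.
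\end{equation*}
\end{theorem}

Since $r<2<p$, the failure of \eqref{e:endpoint} is due to the velocity norm alone. Once that norm is corrected, the spatial norm may even be strengthened.

The theorem of \cite{BBGL} is the case $(\alpha,\beta,\gamma,\delta) = (2,p,r,2)$, and the substitute for \eqref{e:endpoint} found in \cite{KT} gives the case $(2,\infty,\infty,2)$. For $\gamma = r$, the necessity of $\delta \leq \gamma$ is essentially due to Bez \emph{et al.} \cite{BHLNS}, who also used Kakeya sets to rule out the restricted type estimate when $d=1$. Hadama and Toyoshima \cite{HT} recently proved the restricted type estimate for $d \geq 2$, which is the case $(2,p,r,r)$. They deduced it from its analogue for orthonormal solutions of the Schr\"odinger equation; see \cite{FLL,GHT} for later work in that setting.

Like \cite{BBGL}, we work with the density $\rho(f^0)(t,x) = \int f^0(x-tv,v) \dd v$ through its adjoint, the space-time X-ray transform
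\begin{equation*}
\rho^*g(x,v) = \int_\R g(t,x+tv) \dd t.
\end{equation*}
It is shown there that $\rho^*g \notin L^{d+1}$ for certain nonnegative $g$ with nonnegative Fourier transform. In fact every nonzero $g$ is a counterexample, and the rate of divergence can be computed. To state this, let
\begin{equation*}
Xg(t,\theta,y) = \int_\R g(t,y+s\theta) \dd s, \qquad \theta \in \mathbb{S}^{d-1}, \quad y \in \theta^\perp.
\end{equation*}
For $g \geq 0$, let $R(t,s) \in [0,\infty]$ be the radius of a ball with the same measure as $\{x : g(t,x)>s\}$, and let $g^\sharp(t,x) = |\{s>0 : |x|<R(t,s)\}|$ be the symmetric decreasing rearrangement of $g$ in $x$.

\begin{theorem} \label{t:weak}
Let $d \geq 2$ and let $g$ be a complex-valued function in $\mathcal{Z} = L^{d+1}_tL^{\frac{d+1}{2},d+1}_x$. Then
\begin{equation} \label{e:weak}
\|\rho^*g\|_{L^{d+1,\infty}_{x,v}} \lesssim \|g\|_{\mathcal{Z}}
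\end{equation}
and
\begin{equation} \label{e:limit}
\lim_{\lambda \to 0} \lambda^{d+1} |\{|\rho^*g|>\lambda\}| = \frac{1}{d+1} \int_\R \int_{\mathbb{S}^{d-1}} \int_{\theta^\perp} |Xg|^{d+1} \dd y \dd\theta \dd t.
\end{equation}
The limit is positive unless $g=0$, and is comparable to $\|g\|_{\mathcal{Z}}^{d+1}$ if $g = g^\sharp$.
\end{theorem}

Thus $\mathcal{Z}$ is the largest space stable under rearrangement in $x$ on which the weak type estimate holds. The result of \cite{HT} is equivalent to \eqref{e:weak} on the smaller space $L^{d+1}_tL^{(d+1)/2}_x$, which in our proof of Theorem \ref{t:lorentz} would cover the range $\beta \geq p$. Formula \eqref{e:limit} is in the spirit of the formula for Sobolev norms in \cite{BVY}.

The estimates above come from the following inequality, which involves no exponents.

\begin{theorem} \label{t:symm}
For each $d \geq 2$ there is a constant $C$ such that
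\begin{equation*}
|\{\rho^*g > C\lambda\}| \leq |\{\rho^*g^\sharp > \lambda\}|
\end{equation*}
for all $g \geq 0$ and all $\lambda>0$.
\end{theorem}

Hence any estimate for $\rho^*$, with rearrangement invariant norms in $x$ and in $(x,v)$ and an arbitrary lattice norm in $t$, need only be tested on symmetric decreasing functions. For $L^k$ norms with $k$ an integer, such a comparison follows from the Brascamp--Lieb--Luttinger inequality \cite{BLL}; see Christ \cite{Christ} and Baernstein and Loss \cite{BL} for related results and conjectures on the $k$-plane transform.

Theorem \ref{t:symm} is false for $d=1$, but the largest distribution function can still be identified for every $g$. Set
\begin{equation*}
\Lambda(\lambda) = \sup_{h \geq 0, \; h^\sharp \leq g^\sharp} |\{\rho^*h>\lambda\}|, \qquad Q(\lambda) = \int_{\{\rho^*g^\sharp>\lambda\}} (\rho^*g^\sharp)^2 \dd x \dd v.
\end{equation*}

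\begin{theorem} \label{t:one}
Let $d=1$. There is an absolute constant $C$ such that
\begin{equation*}
Q(C\lambda) \lesssim \lambda^2 \Lambda(\lambda) \lesssim Q(\lambda/6)
\end{equation*}
for all $g \geq 0$ and all $\lambda>0$.
\end{theorem}

Section 2 deduces Theorem \ref{t:lorentz} from \eqref{e:weak}. Theorems \ref{t:weak} and \ref{t:symm} are proved in Section 3, and Theorem \ref{t:one} in Section 4.

\section{Proof of Theorem \ref{t:lorentz}}

We begin with sufficiency. If $F \subset \R^{2d}$ and $g \geq 0$, then \eqref{e:weak} gives
\begin{equation*}
\int \rho(\one_F) g \dd t \dd x = \int_F \rho^*g \dd x \dd v \lesssim |F|^{\frac{d}{d+1}} \|g\|_{\mathcal{Z}}.
\end{equation*}
The exponents conjugate to $d+1$ and $\frac{d+1}{2}$ are $2/r$ and $p/r$, so by duality
\begin{equation} \label{e:sets}
\|\rho(\one_F)\|_{L^{2/r}_tL^{p/r,2/r}_x} \lesssim |F|^{r/2}.
\end{equation}
Lorentz spaces increase with their second index, so we may assume that $\alpha=\beta=2$ and $\gamma=\delta \leq 2$. With $F_\lambda = \{|f^0|>\lambda\}$ we have
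\begin{equation*}
\|f(t,x,\cdot)\|_{L^{r,\delta}_v}^\delta = \int_0^\infty \lambda^{\delta-1} \rho(\one_{F_\lambda})(t,x)^{\delta/r} \dd\lambda.
\end{equation*}
The space $L^{2/\delta}_tL^{p/\delta,2/\delta}_x$ is normable because $p/\delta > 2/\delta \geq 1$. Minkowski's inequality in this space and \eqref{e:sets} yield
\begin{equation*}
\|f\|_{L^2_tL^{p,2}_xL^{r,\delta}_v}^\delta \lesssim \int_0^\infty \lambda^{\delta-1} \|\rho(\one_{F_\lambda})\|_{L^{2/r}_tL^{p/r,2/r}_x}^{\delta/r} \dd\lambda \lesssim \int_0^\infty \lambda^{\delta-1} |F_\lambda|^{\delta/2} \dd\lambda,
\end{equation*}
which is \eqref{e:lorentz}.

For necessity, take intervals $I_j$ and positive numbers $a_j,R_j,V_j$ such that $|I_j|V_j \geq R_j$ and $a_j^2|I_j|R_j^{d-1}V_j^{d+1} = 1$. Let
\begin{equation*}
f^0 = \max_{1 \leq j \leq N} a_j \one_{F_j}, \qquad F_j = \{(x,v) : |v|<V_j, \ |x+tv|<R_j \text{ for some } t \in I_j\}.
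\end{equation*}
Then $|F_j| \lesssim a_j^{-2}$, and $f \geq a_j$ on $I_j \times B(0,R_j) \times B(0,V_j)$. We make four choices.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{cccc|cc}
I_j & R_j & V_j & a_j & \text{left side of \eqref{e:lorentz}} & \text{right side} \\ \hline
{[0,4^{dj}]} & 2^{-j} & 2^{-j} & 1 & \gtrsim N^{1/\alpha} & \lesssim N^{1/2} \\
{[0,1]} & 2^{-(d+1)j} & 2^{(d-1)j} & 1 & \gtrsim N^{1/\beta} & \lesssim N^{1/2} \\
{[0,1]} & 1 & 4^j & 2^{-(d+1)j} & \gtrsim N^{1/\gamma} & \lesssim N^{1/\delta} \\
{[j,j+1]} & 1 & 4^j & 2^{-(d+1)j} & \gtrsim N^{1/2} & \lesssim N^{1/\delta}
\end{array}
\end{equation*}
To check the lower bounds, note that $\|h\|_{L^{s,\sigma}} \gtrsim N^{1/\sigma}$ if $|\{h \gtrsim A_j\}| \gtrsim A_j^{-s}$ for $N$ terms $A_j$ of a lacunary sequence. Since $d/p = \frac{d-1}{2}$ and $d/r = \frac{d+1}{2}$, this applies in the variables $t$, $x$ and $v$ in the first three rows respectively. In the last row, the norm of $f(t)$ is $\gtrsim 1$ for $1 \leq t \leq N+1$. For the upper bounds, $f^0$ is the indicator of a set of measure $\lesssim N$ in the first two rows. In the last two, $f^0 \leq a_1$ and $|\{f^0>\lambda\}| \lesssim \min\{\lambda^{-2},a_N^{-2}\}$. Letting $N \to \infty$ gives $\alpha \geq 2$, $\beta \geq 2$, $\delta \leq \gamma$ and $\delta \leq 2$. \qed

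\section{A rearrangement approach to the endpoint}

By monotone convergence, in proving Theorem \ref{t:symm}, estimate \eqref{e:weak} and the two lemmas below, we may take $g$ to be nonnegative, bounded and compactly supported.

The first lemma is an $L^2$ argument of the kind introduced by C\'ordoba \cite{Cordoba}. As in \cite{HT}, pairs are divided into near and far ones. Here the division is made by the mass that a pair spans.

\begin{lemma} \label{l:pairs}
For all $d \geq 1$, $g \geq 0$ and $\lambda>0$,
\begin{equation*}
\int_{\{\rho^*g>6\lambda\}} (\rho^*g)^2 \leq 6 \cdot 4^d \int_{\{\rho^*g^\sharp>\lambda\}} (\rho^*g^\sharp)^2.
\end{equation*}
\end{lemma}

\begin{proof}
For $w = (t_w,s_w) \in \R \times (0,\infty)$ write $R_w = R(t_w,s_w)$. The set $\Omega = \{w : R_w>0\}$ has finite Lebesgue measure. Define
\begin{equation*}
T_w = \{(x,v) : g(t_w,x+t_wv)>s_w\}, \qquad T_w^\sharp = \{(x,v) : |x+t_wv|<R_w\},
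\end{equation*}
so that $\rho^*g = \int_\Omega \one_{T_w} \dd w$ almost everywhere and $\rho^*g^\sharp = \int_\Omega \one_{T^\sharp_w} \dd w$. If $t_w \neq t_{w'}$, then using $x+t_wv$ and $x+t_{w'}v$ as coordinates shows that
\begin{equation} \label{e:two}
|T_w \cap T_{w'}| = |T_w^\sharp \cap T_{w'}^\sharp|.
\end{equation}

Let $e_w = (1,t_w)/R_w \in \R^2$, and put
\begin{gather*}
P(w,w') = \{w'' \in \Omega : e_{w''} = ce_w + c'e_{w'} \text{ for some } c,c' \in [-1,1]\}, \\
\Gamma = \{(w,w') \in \Omega^2 : t_w \neq t_{w'}, \ |P(w,w')|>\lambda\}.
\end{gather*}
Given three points of $\Omega$ with distinct times, choose the pair $w,w'$ among them for which $|\det(e_w,e_{w'})|$ is largest. By Cramer's rule, the third point lies in $P(w,w')$. Therefore every $S \subset \Omega$ satisfies
\begin{equation*}
|S|^3 \leq 3 \int_{S^2} |S \cap P(w,w')| \dd w \dd w' \leq 3\lambda|S|^2 + 3|S| \, |\Gamma \cap S^2|,
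\end{equation*}
and so $|S|^2 \leq 6|\Gamma \cap S^2|$ if $|S|>6\lambda$. We take $S = \{w \in \Omega : (x,v) \in T_w\}$, integrate in $(x,v)$ and use \eqref{e:two} to obtain
\begin{equation} \label{e:far}
\int_{\{\rho^*g>6\lambda\}} (\rho^*g)^2 \leq 6 \int_\Gamma |T_w^\sharp \cap T_{w'}^\sharp| \dd w \dd w'.
\end{equation}

By the triangle inequality, the dilate $\frac12(T_w^\sharp \cap T_{w'}^\sharp)$ is contained in $T^\sharp_{w''}$ for every $w'' \in P(w,w')$. If $(w,w') \in \Gamma$, it follows that $\rho^*g^\sharp>\lambda$ on this dilate, whence
\begin{equation*}
|T_w^\sharp \cap T_{w'}^\sharp| \leq 4^d \, |T_w^\sharp \cap T_{w'}^\sharp \cap \{\rho^*g^\sharp>\lambda\}|.
\end{equation*}
Substituting in \eqref{e:far} and enlarging $\Gamma$ to $\Omega^2$ proves the lemma.
\end{proof}

It remains to study $D(\lambda) = |\{\rho^*g^\sharp>\lambda\}|$. We use the coordinates
\begin{equation} \label{e:coords}
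v = V\theta, \qquad x = y - \tau V\theta, \qquad \mathrm{d}x \dd v = V^d \dd V \dd y \dd\theta \dd\tau,
\end{equation}
where $V>0$, $\theta \in \mathbb{S}^{d-1}$, $y \in \theta^\perp$ and $\tau \in \R$.

\begin{lemma} \label{l:decay}
Let $d \geq 2$ and $g \geq 0$. For all $\lambda>0$ and all real $n \geq 1$,
\begin{equation*}
D(n\lambda) \lesssim n^{-(d+1)}D(\lambda) \qquad \text{and} \qquad \lambda^{d+1}D(\lambda) \lesssim \|g\|_{\mathcal{Z}}^{d+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $g^\sharp(t,x) = G(t,|x|)$, so that
\begin{equation} \label{e:norm}
\|g\|_{\mathcal{Z}}^{d+1} \sim \int_\R \int_0^\infty G(t,b)^{d+1} b^{2d-1} \dd b \dd t.
\end{equation}
With $b=|y|$ in \eqref{e:coords}, the function $\rho^*g^\sharp$ becomes
\begin{equation*}
u(\tau,b,V) = \int_\R G\Big(t,\sqrt{b^2+V^2(t-\tau)^2}\Big) \dd t,
\end{equation*}
and $D(\lambda) = \mu\{u>\lambda\}$, where $\mathrm{d}\mu = c_d V^d b^{d-2} \dd V \dd b \dd\tau$. We first prove both estimates with $D$ replaced by
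\begin{equation*}
D_0(\lambda) = \mu\{m>\lambda\}, \qquad m(\tau,b,V) = \int_{|t-\tau|<b/V} G(t,b) \dd t.
\end{equation*}
Introduce the Otelbaev-type average
\begin{equation*}
G_\lambda(\tau,b) = \sup\bigg\{ \frac{\lambda}{\ell} : \ell>0, \ \int_{\tau-\ell}^{\tau+\ell} G(t,b) \dd t > \lambda \bigg\},
\end{equation*}
with $\sup\emptyset = 0$. Then $m>\lambda$ precisely when $V<bG_\lambda(\tau,b)/\lambda$, and so
\begin{equation} \label{e:D0}
\lambda^{d+1}D_0(\lambda) = \frac{c_d}{d+1} \int_\R \int_0^\infty G_\lambda(\tau,b)^{d+1} b^{2d-1} \dd b \dd\tau.
\end{equation}
If $M$ is the Hardy--Littlewood maximal operator in the time variable, then
\begin{equation*}
G_\lambda \leq 2MG \qquad \text{and} \qquad G_{n\lambda} \leq 4MG_\lambda.
\end{equation*}
The first bound is immediate. For the second, suppose that $I = (\tau-\ell,\tau+\ell)$ and $\int_I G(t,b) \dd t > n\lambda$. Divide $I$ into $\lfloor n \rfloor$ intervals $I'$, on each of which the integral exceeds $\lambda$. Then $G_\lambda(\cdot,b) \geq \lambda/|I'|$ on $I'$, so $2\ell MG_\lambda(\tau,b) \geq \lfloor n \rfloor \lambda \geq n\lambda/2$, as required. Since $M$ is bounded on $L^{d+1}(\R)$, \eqref{e:norm} and \eqref{e:D0} give
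\begin{equation} \label{e:model}
D_0(n\lambda) \lesssim n^{-(d+1)}D_0(\lambda) \qquad \text{and} \qquad \lambda^{d+1}D_0(\lambda) \lesssim \|g\|_{\mathcal{Z}}^{d+1}.
\end{equation}

We now compare $D$ with $D_0$. As $G(t,\cdot)$ is nonincreasing, $u(\tau,b,V) \geq m(\tau,2b,2V)$, and hence $D_0 \leq 4^dD$. In the other direction, split the integral defining $u$ according to whether the square root lies in $[2^jb,2^{j+1}b)$ for some $0 \leq j<J$, or is at least $2^Jb$. This gives
\begin{equation*}
u(\tau,b,V) \leq \sum_{0 \leq j<J} m(\tau,2^jb,V/2) + u(\tau,2^{J-1}b,V/2).
\end{equation*}
Using the homogeneity of $\mu$ and $\sum_{j \geq 0} (j+2)^{-2} < \frac34$, we find that
\begin{equation} \label{e:split}
D(\lambda) \lesssim \sum_{0 \leq j<J} 2^{-j(d-1)} D_0\bigg(\frac{\lambda}{(j+2)^2}\bigg) + 2^{-J(d-1)} D\bigg(\frac{\lambda}{4}\bigg).
\end{equation}
The same argument applies with $J=\infty$ and no final term. Since $d \geq 2$, this and \eqref{e:model} prove the second estimate of the lemma.

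The first estimate is trivial for bounded $n$. For large $n$, apply \eqref{e:split} at height $n\lambda$ with $J = \lceil 3\log_2 n \rceil$, noting that $4 \leq (J+1)^2 \leq n$. By \eqref{e:model},
\begin{equation*}
D(n\lambda) \lesssim n^{-(d+1)} D_0(\lambda) \sum_{j \geq 0} 2^{-j}(j+2)^{2(d+1)} + n^{-3(d-1)}D(\lambda).
\end{equation*}
This suffices, because $D_0 \lesssim D$ and $3(d-1) \geq d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:symm}]
By Lemma \ref{l:decay},
\begin{equation*}
\int_{\{\rho^*g^\sharp>\lambda\}} (\rho^*g^\sharp)^2 = \lambda^2D(\lambda) + 2\int_\lambda^\infty sD(s) \dd s \lesssim \lambda^2D(\lambda).
\end{equation*}
Lemma \ref{l:pairs} then gives $|\{\rho^*g>6\lambda\}| \lesssim D(\lambda)$ for every $\lambda$. Hence $|\{\rho^*g>6n\lambda\}| \lesssim n^{-(d+1)}D(\lambda)$, and we take $n$ large enough to absorb the implicit constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
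Estimate \eqref{e:weak} follows from Theorem \ref{t:symm} and Lemma \ref{l:decay}. For \eqref{e:limit}, suppose first that $g \in C_c(\R \times \R^d)$. Putting $V = \kappa/\lambda$ in \eqref{e:coords}, we see that $\lambda^{d+1}|\{|\rho^*g|>\lambda\}|$ is the measure, with respect to $\kappa^d \dd\kappa \dd y \dd\theta \dd\tau$, of the set on which
\begin{equation*}
\bigg| \int_\R g\bigg(\tau+\frac{\lambda s}{\kappa}, y+s\theta\bigg) \dd s \bigg| > \kappa.
\end{equation*}
For $\lambda \leq 1$, this set lies in a fixed region $\{\kappa,|y| \leq C_g, \ |\tau| \leq C_g(1+1/\kappa)\}$ of finite measure. The inner integral tends to $Xg(\tau,\theta,y)$, so \eqref{e:limit} holds by dominated convergence.

Together, \eqref{e:weak} and \eqref{e:limit} give $\|Xg\|_{L^{d+1}} \lesssim \|g\|_{\mathcal{Z}}$ on $C_c$ (compare \cite{Christ}). This extends to $\mathcal{Z}$ by the density of $C_c$ and Fatou's lemma. Now let $g_k \in C_c$ tend to $g$ in $\mathcal{Z}$. For $0<\eta<1$, \eqref{e:weak} gives
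\begin{equation*}
|\{|\rho^*g|>\lambda\}| \leq |\{|\rho^*g_k|>(1-\eta)\lambda\}| + C(\eta\lambda)^{-(d+1)} \|g-g_k\|_{\mathcal{Z}}^{d+1},
\end{equation*}
and the same holds with $g$ and $g_k$ exchanged. Multiplying by $\lambda^{d+1}$ and letting $\lambda \to 0$, $k \to \infty$ and $\eta \to 0$, in that order, proves \eqref{e:limit}.

Suppose that the limit vanishes. Integrating $Xg(t,\cdot,\cdot)$ over the lines through a point shows that $g(t,\cdot) * |x|^{1-d} = 0$ for almost every $t$. This Riesz potential is injective on $L^{\frac{d+1}{2},d+1}(\R^d)$, as $\frac{d+1}{2}<d$, so $g=0$. Finally, if $g=g^\sharp$ then $Xg(t,\theta,y) \geq 2|y|G(t,2|y|)$, and by \eqref{e:norm} the limit is $\gtrsim \|g\|_{\mathcal{Z}}^{d+1}$.
\end{proof}

\begin{remark}
We do not know the best constant in Theorem \ref{t:symm}, but it is at least $2$. Let $g = \eta^{-1}\sum_{i=0}^2 \one_{[i,i+\eta] \times B_i}$ with unit balls $B_i$, and let $1<\lambda<2$. As $\eta \to 0$, $|\{\rho^*g>\lambda\}|$ tends to the measure of the set of $(x,v)$ with $x+iv \in B_i$ for at least two values of $i$. By \eqref{e:two}, this is strictly larger when $B_1$ is far from $B_0=B_2$ than when all three balls coincide.
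\end{remark}

\section{A probabilistic approach to the one-dimensional case}

The upper bound in Theorem \ref{t:one} is Lemma \ref{l:pairs} applied to $h$. For the lower bound we translate the level sets of $g^\sharp$ along a Cauchy process, at speeds selected by a potential. The use of this process to build optimal Kakeya sets is due to Babichenko \emph{et al.} \cite{BPPSW}. Unions of planar tubes of varying widths are estimated by capacities, with kernels similar to ours, in \cite{PK1,PK2}.

\begin{proof}[Proof of the lower bound in Theorem \ref{t:one}]
By monotone convergence, we may assume that $g=g^\sharp$ is bounded and compactly supported.

\emph{Reduction to translations.} For $k \in \mathbb{Z}$, let $b_k(t)$ be the largest element of $2^{\mathbb{Z}} \cup \{0\}$ not exceeding $R(t,2^k)/2$. Give
\begin{equation*}
\Omega = \{(t,k) \in \R \times \mathbb{Z} : b_k(t)>b_{k+1}(t)\}
\end{equation*}
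the finite measure $\mathrm{d}w = 2^k \dd t$, and write $t_w = t$ and $b_w = b_k(t)$ for $w=(t,k)$. For $c : \Omega \to \R$, set
\begin{equation*}
u_c(x,v) = \int_\Omega \one_{\{|x+t_wv-c(w)|<b_w\}} \dd w.
\end{equation*}
When $c=0$ we write this as $u = \int_\Omega \one_{T_w} \dd w$, where now $T_w = \{|x+t_wv|<b_w\}$.

Let $h(t,x)$ be the largest $2^k$ with $(t,k) \in \Omega$ and $|x-c(t,k)|<b_k(t)$, or zero if there is none. Then $u_c \leq 2\rho^*h$. For fixed $t$, the radii which occur are distinct powers of $2$, so
\begin{equation*}
|\{h(t,\cdot) \geq 2^k\}| \leq 4b_k(t) \leq |\{g(t,\cdot)>2^k\}|.
\end{equation*}
Thus $h^\sharp \leq g$, and
\begin{equation} \label{e:uc}
|\{u_c>\varepsilon\}| \leq \Lambda(\varepsilon/2) \qquad \text{for all $c$ and all $\varepsilon>0$}.
\end{equation}
Also, if $g(t,4x)>2^k$ then $|x|<b_k(t) = b_l(t)$ for some $l \geq k$ with $(t,l) \in \Omega$. Hence $u(x,v) \geq \frac12 \rho^*g(4x,4v)$. Since $g$ may be multiplied by a constant, it is enough to find an absolute $\varepsilon>0$ for which
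\begin{equation} \label{e:goal}
E := \int_{\{u>12\}} u^2 \lesssim \Lambda(\varepsilon/2).
\end{equation}
By monotone convergence again, we may replace $\Omega$ by a subset on which $b_w$ is bounded away from zero. This preserves \eqref{e:uc}.

\emph{Choice of speeds.} For $V>0$, define
\begin{equation*}
\Delta_V(w,w') = V|t_w-t_{w'}| + b_w + b_{w'}, \qquad U_V(w) = \int_\Omega \frac{b_{w'}}{\Delta_V(w,w')} \dd w'.
\end{equation*}
We have
\begin{equation} \label{e:strips}
|T_w \cap T_{w'} \cap \{|v|<V\}| \sim \frac{Vb_wb_{w'}}{\Delta_V(w,w')},
\end{equation}
since for $b_w \leq b_{w'}$ both sides are comparable to $b_w \min\{V,b_{w'}/|t_w-t_{w'}|\}$. As $V \to \infty$, $U_V$ decreases to zero uniformly. So the sets $S_j = \{U_{2^j} \leq 1\}$, $j \in \mathbb{Z}$, increase with $j$ and equal $\Omega$ for large $j$. They obey the maximum principle
\begin{equation} \label{e:max}
\int_{S_j} \frac{b_{w'}}{2^j|t-t_{w'}|+b_{w'}} \dd w' \leq 3 \qquad \text{for all } t \in \R.
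\end{equation}
Indeed, choose $w \in S_j$ at which the denominator is at most twice its infimum over $S_j$. Then $\Delta_{2^j}(w,w') \leq 3(2^j|t-t_{w'}|+b_{w'})$ for all $w' \in S_j$, so the integral is at most $3U_{2^j}(w)$.

Put $\Omega_j = S_j \setminus S_{j-1}$ and
\begin{equation*}
u_j = \one_{\{|v|<2^j\}} \int_{\Omega_j} \one_{T_w} \dd w, \qquad W_j = \int u_j = 2^{j+2} \int_{\Omega_j} b_w \dd w, \qquad W = \sum_j W_j < \infty.
\end{equation*}
If $2^i \leq |v|<2^{i+1}$, then $u - \sum_j u_j = \int_{S_i} \one_{T_w} \dd w$. With $t=-x/v$, the condition $(x,v) \in T_w$ implies $2^i|t-t_w|<b_w$, so this difference is at most $6$ by \eqref{e:max}. Therefore $E \leq 4\int(\sum_j u_j)^2$. By \eqref{e:strips} and \eqref{e:max}, $\int u_iu_j \lesssim 2^{i-j}W_j$ whenever $i \leq j$. It follows that $E<\infty$ and, on treating the terms with $|i-j|<L$ by Cauchy--Schwarz, that
\begin{equation} \label{e:diag}
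E \lesssim L\sum_j \int u_j^2 + 2^{-L}W \qquad \text{for every integer } L \geq 1.
\end{equation}

If $w \in \Omega_j$, then $U_{2^j}(w) \geq \frac12 U_{2^{j-1}}(w) > \frac12$. By \eqref{e:strips}, the mean of $u$ over $T_w \cap \{|v|<2^j\}$ is then at least $2\varepsilon_0$, for some absolute $\varepsilon_0>0$. Consequently
\begin{equation*}
\varepsilon_0 |T_w \cap \{|v|<2^j\}| \leq \int_{T_w \cap \{u>\varepsilon_0\}} u.
\end{equation*}
Integrating over $\Omega_j$, summing in $j$ and using \eqref{e:uc}, we get
\begin{equation} \label{e:W}
W \lesssim \int_{\{u>\varepsilon_0\}} u^2 \leq E + 144\Lambda(\varepsilon_0/2).
\end{equation}

\emph{Random translations.} Let $Y$ be a symmetric Cauchy process on a compact interval containing all the times $t_w$. Its paths are bounded and its increments are independent, with density $s/(\pi(s^2+y^2))$ over a time $s$. Fix $j$, let $V=2^j$, and put
\begin{equation*}
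\widetilde{u}_j(x,v) = \one_{\{|v|<V\}} \int_{\Omega_j} \one_{\{|Z(t_w)|<b_w\}} \dd w, \qquad Z(t) = x+tv-VY(t).
\end{equation*}
Uniformly for $|v|<V$, the increment of $Z$ over a time $s$ has density $k_s(y) \sim Vs/((Vs)^2+y^2)$. For times $t_1<\dots<t_n$ and intervals $I_1,\dots,I_n$,
\begin{equation} \label{e:markov}
\int_\R \mathbb{P}\big(Z(t_i) \in I_i \text{ for all } i\big) \dd x = \int_{I_1 \times \dots \times I_n} \prod_{i=1}^{n-1} k_{t_{i+1}-t_i}(y_{i+1}-y_i) \dd\vec{y}.
\end{equation}
Moreover, $\int_{-b}^b k_s(\pm(y'-y)) \dd y' \lesssim b/(Vs+b)$ for all $y$, and the reverse inequality holds when $|y|<b$. We claim that
\begin{equation} \label{e:moments}
\mathbb{E}\int \widetilde{u}_j = W_j, \qquad \mathbb{E}\int \widetilde{u}_j^2 \gtrsim \int u_j^2, \qquad \mathbb{E}\int \widetilde{u}_j^3 \lesssim W_j.
\end{equation}
The first identity is clear. For the others, expand the power and order the times, which are distinct almost everywhere. For a pair $w,w'$, integrating first over the longer interval shows that \eqref{e:markov} is $\gtrsim b_wb_{w'}/\Delta_V(w,w')$, and we compare with \eqref{e:strips}. For a triple with $t_w<t_{w'}<t_{w''}$, \eqref{e:markov} is
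\begin{equation*}
\lesssim b_w \cdot \frac{b_{w'}}{V|t_w-t_{w'}|+b_{w'}} \cdot \frac{b_{w''}}{V|t_{w'}-t_{w''}|+b_{w''}},
\end{equation*}
and we integrate in $w''$ and then $w'$ using \eqref{e:max}. This proves \eqref{e:moments}.

For $\xi \geq 0$ we have $\xi^2 \leq \varepsilon\xi + \varepsilon\xi^3 + \varepsilon^{-2}\one_{\{\xi>\varepsilon\}}$, so \eqref{e:moments} implies
\begin{equation*}
\int u_j^2 \lesssim \varepsilon W_j + \varepsilon^{-2} \, \mathbb{E}|\{\widetilde{u}_j>\varepsilon\}|.
\end{equation*}
For a fixed path of $Y$, each set $\{\widetilde{u}_j>\varepsilon\}$ is bounded. Taking $c(w) = 2^jY(t_w)+c_j$ on $\Omega_j$, with suitable constants $c_j$, we can arrange that $\{u_c>\varepsilon\}$ contains disjoint translates of any finite number of these sets. Hence $\sum_j |\{\widetilde{u}_j>\varepsilon\}| \leq \Lambda(\varepsilon/2)$ by \eqref{e:uc}. Combining this with \eqref{e:diag} and \eqref{e:W}, we obtain, for $\varepsilon \leq \varepsilon_0$,
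\begin{equation*}
E \lesssim (L\varepsilon+2^{-L})\big(E+\Lambda(\varepsilon/2)\big) + L\varepsilon^{-2}\Lambda(\varepsilon/2)
\end{equation*}
with an absolute implicit constant. Choosing $L$ large and then $\varepsilon$ small gives \eqref{e:goal}.
\end{proof}

\begin{remark}
Let $d=1$ and let $g=g^\sharp \in C_c$ be nonzero. The proof of \eqref{e:limit} for continuous functions is still valid, and gives $\lambda^2|\{\rho^*g>\lambda\}| \to \|g\|_{L^2_tL^1_x}^2$. By Theorem \ref{t:one},
\begin{equation*}
\Lambda(\lambda) \sim \lambda^{-2} \log(1/\lambda) \, \|g\|_{L^2_tL^1_x}^2
\end{equation*}
for all sufficiently small $\lambda$. This is the logarithm of the planar Kakeya problem \cite{Cordoba,Keich}, and it shows that Theorem \ref{t:symm} fails for $d=1$. It also shows, in line with \cite{BHLNS}, that no case of \eqref{e:lorentz} (with $L^\infty_x$) holds for $d=1$. Any such case would give $\|\rho(\one_F)\|_{L^{2,\infty}_tL^\infty_x} \lesssim |F|^{1/2}$, and by duality $\lambda^2\Lambda(\lambda)$ would be bounded.
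\end{remark}

\end{document}
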